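\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Quantum dynamics of dissipative Kerr solitons beyond the truncated Wigner approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated Wigner simulations indicate that a dissipative Kerr soliton fades at a
rate roughly inverse to the photon number, and this rate has been identified with
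the Liouvillian gap of a dissipative time crystal. Here, we analyze the full
multimode Lindblad equation rigorously at large photon-number scale $\tilde N$.
Assuming only that the classical soliton is linearly stable, we prove that each
angular harmonic $m\neq0$ of the density matrix evolves, after a transient, as a
single exponential, with an error exponentially small in $\tilde N$ at all later
times. The decay rate is $Dm^2/\tilde N$ to leading order, with explicit $D$, and
we obtain all higher orders. This decay reflects only the diffusion of the soliton
position: the soliton itself survives for exponentially long times. When it
coexists with a stable uniform state, the Liouvillian gap is exponentially small
rather than algebraic. Under an additional global condition on the classical flow,
we determine all the slow Liouvillian eigenvalues in each symmetry sector.
\end{abstract}

\maketitle

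\section{Introduction}

A Kerr microresonator pumped by a continuous-wave laser can emit a comb of
equidistant frequencies \cite{DelHaye}. The most coherent combs come from a
dissipative Kerr soliton (DKS), a pulse that travels around the ring with a fixed
shape \cite{Herr,Kippenberg}. In the classical theory \cite{LL} this motion lasts
forever, although the equations of motion do not depend on time.

Seibold, Rota, Minganti, and Savona \cite{Seibold} asked how quantum fluctuations
change this picture. They simulated the resonator in the truncated Wigner
approximation (TWA) and found that the mean intensity profile flattens at a rate
proportional to $\tilde N^{-0.99\pm0.01}$, where $\tilde N$ sets the photon number.
They interpreted this rate as both the inverse soliton lifetime and the Liouvillian
gap. They also inferred a ladder of eigenvalues with equidistant imaginary parts
and a common real part, the signature of a dissipative time crystal
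\cite{Iemini}.

Several lines of work bear on these findings. Linearized theories predict that the
soliton position diffuses \cite{Matsko,Sun}, and this diffusion has been measured
\cite{Bao}. Phase diffusion produces a parabolic branch of eigenvalues in noisy
classical oscillators \cite{Gaspard}. The same branch has been obtained for quantum
limit cycles, numerically and from semiclassical reductions
\cite{Cabot,Dutta,Chen,TLi}. Exponentially small gaps are familiar from numerical
and instanton studies of bistable cavities; see Refs.~\cite{Casteels,Noachtar} and
references therein. These works do not bound the error made in the nonlinear
multimode master equation. Rigorous comparisons of Lindblad and Fokker--Planck
dynamics exist \cite{HRR,GZ,ZLi}, but they cover times polynomial in $1/\hbar$ and
Hamiltonians of at most quadratic growth. Sharp relaxation rates have been proved
for the one-dimensional Witten Lindbladian \cite{BZ}, which has a special structure
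absent here.

Here, we prove three results for the full master equation, with any fixed number of
modes and no cutoff on the photon number.
\begin{enumerate}
\item For a linearly stable soliton of angular velocity $v$, the $m$-th harmonic of
the state evolves as $e^{\lambda_mt}$, with
$\lambda_m=-im(v+v_1/\tilde N)-Dm^2/\tilde N+\dots$ given to all orders. For
$m\neq0$ the error after a transient is at most $e^{-c\tilde N}$, uniformly in time.
The soliton survives for a time at least $e^{c\tilde N}$
(Theorem~\ref{th:dyn}).
\item If a second stable classical state exists, as it does for the parameters of
Ref.~\cite{Seibold}, the Liouvillian gap is at most $e^{-c\tilde N}$
(Theorem~\ref{th:gap}).
\item If the classical flow is gradient-like up to rotations, the numbers
$\lambda_m$ give the entire slow spectrum of each sector, with exponential
accuracy (Theorem~\ref{th:spec}).
\end{enumerate}
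The exponent fitted in Ref.~\cite{Seibold} is thus exactly $-1$, but the rate it
describes is neither the inverse lifetime nor, in the bistable regime, the gap.
The leading diffusion law is the one predicted by the earlier theories; our
contribution is its proof, with the error control and consequences just listed.

The key observation is that the third derivatives discarded by the TWA obey an exact
energy identity in exponentially weighted norms, in which they are dominated by the
vacuum noise. This lets us adapt the weighted estimates, harmonic approximation,
and quasimode arguments of semiclassical analysis \cite{HS84,Simon,HSS,TZ}.

Section~\ref{sec:frame} introduces the model and proves the estimates.
Section~\ref{sec:res} discusses the hypotheses and proves the three theorems.
Section~\ref{sec:concl} contains our conclusions.

\section{Theoretical framework}
\label{sec:frame}

\subsection{The open quantum system model and Liouvillian gap}

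We keep $M=2L+1$ modes $l=-L,\dots,L$ and consider
\begin{gather}
\frac{d\hat\rho}{dt}=\cL\hat\rho=-i[\hat H,\hat\rho]
+\kappa\sum_l\Big(\hat a_l\hat\rho\hat a_l^\dagger
-\tfrac12\{\hat a_l^\dagger\hat a_l,\hat\rho\}\Big),\label{eq:ME}\\
\hat H=-\sum_l\sigma_l\hat a_l^\dagger\hat a_l
+\frac{\kappa F}{2}(\hat a_0+\hat a_0^\dagger)
-\frac g2\sum_{j+k=p+q}\hat a_j^\dagger\hat a_k^\dagger\hat a_p\hat a_q .
\end{gather}
The signs are those that yield the classical equation of Ref.~\cite{Seibold}. The
detunings $\sigma_l$ are arbitrary; the standard choice is
$\sigma_l=\sigma_0-D_1l-D_2l^2/2$. We set
\begin{equation}
\ep=1/\tilde N,\qquad g=\ep\tilde g,\qquad F=\tilde F/\sqrt\ep,
\end{equation}
and take $\ep$ small at fixed $\kappa,\tilde g,\tilde F>0$, $\sigma_l$, and $M$. The
letters $c,C$ denote positive constants that may change from line to line. They
never depend on $\ep$ or on time.

Let $\hat n$ be the total photon number, and define
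\begin{equation}
\mathcal N\hat\rho=\hat n\hat\rho+\hat\rho\hat n+\hat\rho,\qquad
\|\hat\rho\|_k=\|\mathcal N^k\hat\rho\|_{\rm HS},
\end{equation}
with HS the Hilbert--Schmidt norm. The corresponding Hilbert spaces are $\cH_k$, and
$\cS=\bigcap_k\cH_k$ consists of the operators with a Schwartz-class Wigner function.
For $2k>M$ the operator $(\hat n+1)^{-k}$ is Hilbert--Schmidt, so
$\|\hat\rho\|_{\rm tr}\le C\|\hat\rho\|_k$. Any polynomial moment is likewise bounded
by $\|\hat\rho\|_k$ for large $k$. From now on $k\ge M+3$ is an integer whenever it
labels a norm.

Eigenoperators are always required to lie in $\cS$. The Liouvillian gap $\Lambda$ is
the infimum of $-\re\lambda$ over the eigenvalues with a traceless eigenoperator.
This is the usual gap when the steady state is unique, and it is zero otherwise.

\subsection{Classical-field approach to solitons}

The rescaled amplitudes $z_l=\sqrt\ep\,\alpha_l$ form a vector
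$z\in\mathbb C^M\simeq\mathbb R^{2M}$, and a dot denotes the real scalar product.
The Gross--Pitaevskii (GP) equation is $\dot z=V(z)$, where
\begin{equation}
V_l=\Big(i\sigma_l-\frac\kappa2\Big)z_l
+i\tilde g\sum_{k,p,q:\ l+k=p+q}\bar z_kz_pz_q-\frac{i\kappa}2\tilde F\delta_{l,0}.
\end{equation}
It satisfies
\begin{equation}
\nabla\cdot V=-\kappa M,\qquad z\cdot V\le-\tfrac\kappa2|z|(|z|-\tilde F),
\label{eq:ball}
\end{equation}
and commutes with the rotations $R_\theta z=(e^{-il\theta}z_l)_l$, whose generator is
$Tz=(-ilz_l)_l$.

We call $\cO=\{R_\theta\phi\}$ a \emph{rigid orbit} if $V(\phi)=vT\phi$ for some real
$v$. It is either a point, describing a uniform field (we then put $v=0$), or a
circle. The linearization $J=V'(\phi)-vT$ annihilates $T\phi$. Let $A$ be its
compression to $(T\phi)^\perp$, a space of dimension $d=2M$ for a point and $d=2M-1$
for a circle. The orbit is \emph{hyperbolic} if $A$ has no eigenvalue on the
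imaginary axis, and \emph{stable} if all its eigenvalues have negative real part.
A linearly stable DKS is a stable circle.

Near $\cO$ we write $z=R_\theta(\phi+y)$ with $y\perp T\phi$, omitting $\theta$ for a
point. Then
\begin{equation}
V\cdot\nabla=[v+\omega(y)]\partial_\theta+X(y)\cdot\nabla_y,\qquad
\omega(0)=0,\quad X(y)=Ay+O(|y|^2).
\label{eq:tube}
\end{equation}

\subsection{The exact Wigner equation}

We identify an operator with its Wigner function $W(z)$, so that
$\Tr\hat\rho=\int W$ and $\|\hat\rho\|_0^2=(\pi\ep)^M\int|W|^2$. Because $\hat H$ is
quartic, the Moyal series terminates, and Eq.~\eqref{eq:ME} is equivalent to
\begin{equation}
\cL W=-\nabla\cdot[(V+\ep V_1)W]+\ep\nu\Delta W+\ep^2\cB W,\qquad \nu=\kappa/8 .
\label{eq:W}
\end{equation}
Here $V_1=-i\tilde gMz$ is the ordering correction, to which all $M$ modes
contribute, and
\begin{equation}
\cB=\frac{i\tilde g}4\sum_{j+k=p+q}\big(z_q\partial_{z_j}\partial_{z_k}
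\partial_{\bar z_p}-\text{c.c.}\big)=B_{abc}(z)\,\partial_a\partial_b\partial_c .
\end{equation}
The last form uses real coordinates, with repeated indices summed. The TWA omits
$\cB$. We need only two properties of the real symmetric tensor $B$: it is linear in
$z$, and $\partial_aB_{abc}=0$. The second holds because $-i[\hat H,\cdot]$ and its
first-order part are both antisymmetric, so that $\cB$ is antisymmetric too.

The Liouvillian preserves each \emph{sector} $m\in\mathbb Z$, defined by
$W(R_\theta z)=e^{im\theta}W(z)$. Let $\mathcal P_m$ project on it. An orbit
\emph{allows} $m$ if $e^{im\theta}=1$ whenever $R_\theta\phi=\phi$. A single pulse
allows every $m$, and a point allows only $m=0$.

\subsection{Weighted estimates}

Let $\cZ$ be a finite union of hyperbolic rigid orbits, and
$\delta(z)=\min\{1,\dist(z,\cZ)\}$. Two smooth rotation-invariant functions
$\Psi,\Upsilon\ge0$ are \emph{admissible} if
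\begin{equation}
|\nabla\Psi|\le C\delta,\qquad V\cdot\nabla\Psi-\Upsilon\le-c\,\delta^2,
\label{eq:adm}
\end{equation}
if $\Upsilon$ vanishes near $\cZ$, and if outside some ball $\Upsilon$ is constant and
$\Psi=C\log|z|+\text{const}$. For a small fixed $\beta\in(0,1]$ we put
\begin{equation}
\cK=\cL-\Upsilon/\ep,\qquad\Phi=\beta\Psi,\qquad u=e^{\Phi/\ep}W,\qquad
\|W\|_\Phi=\|u\|_{L^2}.
\end{equation}
The absorbing term $\Upsilon$ is an auxiliary device; all three theorems concern
$\cL$ itself. Note that $\|W\|_0\le\|W\|_\Phi$. The first lemma also holds for
$\cK=\cL$.

\begin{lemma}\label{lem:mom}
For $W\in\cS$,
\begin{equation}
\re\langle W,\cK W\rangle_k\le-2\kappa\|W\|_k^2+\ep^{-C}\|W\|_0^2 .
\label{eq:mom}
\end{equation}
Moreover, $\cK$ generates a semigroup on each $\cH_k$ that preserves $\cS$, and
$\|e^{t\cL}\|_k\le\ep^{-C}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\hat\rho_{nn'}$ be the block of $\hat\rho$ between photon numbers $n$ and $n'$.
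Let $\hat\rho_s$ collect the blocks with $n+n'+1=s$, and put
$r_s=s^k\|\hat\rho_s\|_0$. The number-conserving part of $-i[\hat H,\cdot]$ is
antisymmetric and commutes with $\mathcal N$, so it does not contribute. The drive is
antisymmetric and couples $s$ to $s+1$ with norm at most $C\sqrt{s/\ep}$. It
contributes at most $C\sum_s(\ep s)^{-1/2}r_s^2$. For the jump term, the
Cauchy--Schwarz inequality gives
\[
\Big|\sum_l\langle\hat\rho_{nn'}\hat a_l,\hat a_l\hat\rho_{n+1,n'+1}\rangle_0\Big|
\le\sqrt{(n'+M)(n+1)}\,\|\hat\rho_{nn'}\|_0\|\hat\rho_{n+1,n'+1}\|_0 ,
\]
and the square root is at most $(s+M)/2$. The losses therefore contribute at most
\[
\frac\kappa2\sum_s\Big[-(s-1)r_s^2+(s+M)\Big(\frac s{s+2}\Big)^kr_sr_{s+2}\Big]
\le\sum_s\Big[\kappa\Big(\frac M2-k\Big)+\frac Cs\Big]r_s^2 .
\]
On Wigner functions, $\mathcal N$ is a harmonic oscillator in $\alpha=z/\sqrt\ep$.
The commutator $[\mathcal N^k,\Upsilon]$ has degree $2k-1$ in
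$(\alpha,\partial_\alpha)$ and bounded coefficients. Since $\Upsilon\ge0$, the absorbing
term contributes at most
$C\ep^{-1}\|W\|_k\|W\|_{k-1/2}\le\sum_s(\kappa/2+C\ep^{-2}/s)r_s^2$.
In the sum of these bounds, the coefficient of $r_s^2$ is below $-2\kappa$ once
$s>C\ep^{-2}$. The remaining terms are bounded by $\ep^{-C}\|W\|_0^2$. This proves
Eq.~\eqref{eq:mom}.

Restricting Eq.~\eqref{eq:ME} to at most $n_*$ photons gives finite-dimensional
Lindblad equations that obey the same inequality. For data in $\cS$, their solutions
are bounded in every $\cH_k$ on finite time intervals. They therefore solve the
unrestricted equation up to $O(1/n_*)$ in every $\cH_k$, and they converge by
Eq.~\eqref{eq:mom}. The limit $e^{t\cL}$ is completely positive and trace preserving.
Multiplication by $\Upsilon$ is a bounded perturbation on each $\cH_k$. Finally,
Eq.~\eqref{eq:mom} gives for $W(t)=e^{t\cK}W(0)$
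\begin{equation}
\|W(t)\|_k^2\le e^{-4\kappa t}\|W(0)\|_k^2
+\ep^{-C}\int_0^te^{-4\kappa(t-t')}\|W(t')\|_0^2\,dt' .
\label{eq:gron}
\end{equation}
For $\cK=\cL$ we have $\|W(t')\|_0\le\|W(0)\|_{\rm tr}\le C\|W(0)\|_k$, which gives
the last claim.
\end{proof}

\begin{lemma}\label{lem:en}
For small $\beta$ and $W\in\cS$, with $L^2$ norms on the right,
\begin{equation}
\re\langle W,\cK W\rangle_\Phi\le C\|u\|^2
-c\big(\ep\|\nabla u\|^2+\ep^{-1}\|\delta u\|^2\big).
\label{eq:en}
\end{equation}
\end{lemma}

\begin{proof}
The operator is real, so we may take $u$ real. Let $p=\Phi/\ep$, and let subscripts
on $p,\Phi,u$ denote derivatives. Then
\[
e^p\cB e^{-p}u=B_{abc}\big[u_{abc}-3\partial_b(p_au_c)+3p_ap_bu_c
+(3p_ap_{bc}-p_{abc}-p_ap_bp_c)u\big].
\]
Multiply by $u$ and integrate by parts, using $\partial_aB_{abc}=0$. The first term
vanishes, the second gives $3B_{abc}p_au_bu_c$, and the third cancels
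$3B_{abc}p_ap_{bc}u^2$. Adding the other terms of Eq.~\eqref{eq:W}, we obtain the
identity
\begin{align*}
\langle W,\cK W\rangle_\Phi={}&-\ep\int\big(\nu|\nabla u|^2-3B_{abc}\Phi_au_bu_c\big)
+\int\Big(\frac{\kappa M}2+V_1\cdot\nabla\Phi-\ep\cB\Phi\Big)u^2\\
&+\frac1\ep\int\big(V\cdot\nabla\Phi-\Upsilon+\nu|\nabla\Phi|^2
-B_{abc}\Phi_a\Phi_b\Phi_c\big)u^2 .
\end{align*}
The logarithmic growth of $\Psi$ gives $|B|\,|\nabla\Phi|\le C\beta$. For small
$\beta$ the first integrand is thus at least $\nu|\nabla u|^2/2$. The second bracket
is bounded. By Eq.~\eqref{eq:adm}, the third bracket is at most
$(-c\beta+C\beta^2)\delta^2$.
\end{proof}

Consequently $e^{t\cK}$ extends to the Hilbert space $\cH_\Phi$ with norm
$\|\cdot\|_\Phi$, where it is bounded by $e^{Ct}$. The dense invariant subspace $\cS$
is a core for its generator.

\subsection{The slow spectrum of the auxiliary generator}

Near an orbit of $\cZ$, a function in sector $m$ is determined by
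$U(Y)=\ep^{d/4}u(\phi+\sqrt\ep\,Y)$, with $Y\perp T\phi$. The $L^2$ norms of $U$ and
$u$ are comparable in a thin tube around the orbit. Let $q(y)$ be the quadratic Taylor
term of $\Phi$. Using Eq.~\eqref{eq:tube} and $\operatorname{tr}A=\nabla\cdot V$,
Taylor expansion gives
\begin{equation}
e^{\Phi/\ep}\cK e^{-\Phi/\ep}=-imv+e^q\mathcal Fe^{-q}+\sqrt\ep\,\mathcal R,
\qquad\mathcal Fw=-\nabla\cdot(AYw)+\nu\Delta w .
\label{eq:blow}
\end{equation}
Here $\mathcal R$ is a differential operator in $Y$ whose coefficients and their
derivatives are polynomially bounded, uniformly in $\ep$. It includes $\cB$, since
each derivative costs at most $\ep^{-1/2}$. For small $\beta$, Eq.~\eqref{eq:adm}
implies
\begin{equation}
AY\cdot\nabla q+\nu|\nabla q|^2\le-c|Y|^2 .
\label{eq:q}
\end{equation}
For a stable orbit this forces $q$ to be positive definite. In that case $\mathcal F$
annihilates a centered Gaussian $w_0$ of unit integral, and $e^qw_0$ decays for small
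$\beta$.

Fix $m$. Let $\cO_1,\dots,\cO_r$ be the stable orbits of $\cZ$ that allow $m$, with
velocities $v_j$. Let $\chi(y)$ be a radial cutoff equal to one near $y=0$, supported
where $\Upsilon=0$. For each $\cO_j$ define
$\ell_j(u)=\int\chi e^{-q}U\,dY$. Let $e_j$ be the function in sector $m$ with
$U=\chi e^qw_0$, rescaled by a factor $1+O(e^{-c/\ep})$ so that
$\ell_i(e_j)=\delta_{ij}$. The norms of $e_j$ and $\ell_j$ are uniformly bounded.
Let $2\gamma$ be the minimum of $\kappa$ and of $|\re a|$, where $a$ runs over the
eigenvalues of $A$ for all orbits of $\cZ$.

\begin{proposition}\label{prop}
In sector $m$ of $\cH_\Phi$, the following holds for small $\ep$.
\begin{enumerate}
\item[(i)] The spectrum of $\cK$ in $\re\lambda\ge-\gamma$ consists of $r$
eigenvalues, counted with algebraic multiplicity, which tend to the numbers $-imv_j$.
Their generalized eigenfunctions lie in $\cS$.
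\item[(ii)] The total spectral projection $\Pi$ and the reduced resolvent
$(\lambda-\cK)^{-1}(1-\Pi)$ are bounded uniformly in $\ep$ and
$\re\lambda\ge-\gamma$. Also $\|e^{t\cK}(1-\Pi)\|_\Phi\le Ce^{-\gamma t}$.
\item[(iii)] If $r=1$, the eigenfunction satisfies $u=e_1+O(\sqrt\ep)$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We let $\cK$ act on $u$, and set $\cK'=\cK-\kappa\sum_je_j\ell_j$.

\emph{Step 1: $\|(\lambda-\cK')u\|\ge c\|u\|$ for $\re\lambda\ge-\gamma$.}
Otherwise there are sequences $\ep\to0$, $\lambda$, and $u\in\cS$ with $\|u\|=1$ and
$(\lambda-\cK')u\to0$. By Lemma~\ref{lem:en}, the quantities $\re\lambda$,
$\ep\|\nabla u\|^2$, and $\ep^{-1}\|\delta u\|^2$ are bounded. The last bound confines
$u$ to a distance of order $\sqrt\ep$ from $\cZ$. Rellich's theorem then gives an
orbit and a subsequence along which $U$ converges in $L^2$ to a nonzero limit, still
called $U$.

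If $|\lambda|$ were unbounded along this subsequence, testing Eq.~\eqref{eq:blow}
against compactly supported functions would give $U=0$. We may thus assume
$\lambda+imv\to\mu$, with $\re\mu\ge-\gamma$. Then $w=e^{-q}U$ solves
\begin{equation}
\mu w=\mathcal Fw-\kappa w_0\!\int\! w ,
\end{equation}
where the last term is present only if the orbit is one of the $\cO_j$.

Suppose the orbit is stable, so that $w$ has Gaussian decay. If the orbit allows $m$,
integration gives $(\mu+\kappa)\int w=0$. If not, $\int w=0$ by symmetry. In both
cases $\int w=0$ and $\mathcal Fw=\mu w$. On homogeneous polynomials of any degree
$j\ge1$, the eigenvalues of $AY\cdot\nabla$ are sums of $j$ eigenvalues of $A$. Their
real parts are at most $-2\gamma$, so they differ from $\mu$. By induction on $j$, all
moments of $w$ vanish. Its Fourier transform is entire, hence $w=0$.

Suppose the orbit is unstable. Then $-e^q\mathcal Fe^{-q}$ equals
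$\frac12\operatorname{tr}A$ plus the Weyl quantization of the quadratic form
\[
i(\eta+i\nabla q)\cdot AY+\nu(\eta+i\nabla q)^2 ,
\]
where $\eta$ is conjugate to $Y$. Its real part is positive definite by
Eq.~\eqref{eq:q}. We use Sj\"ostrand's theorem \cite{Sj74}: the quantization of such a
form, on its maximal domain in $L^2$, has the spectrum $\sum_j(n_j+\frac12)\omega_j$,
$n_j\ge0$. Here $\pm i\omega_j$ are the eigenvalues of the Hamiltonian vector field of
the form, and $\re\omega_j>0$. The shift $\eta\to\eta+i\nabla q$ is canonical, so
$\omega_j=\pm a_j$, with $a_j$ the eigenvalues of $A$. Therefore
$\re\mu\le-\sum_{\re a_j>0}\re a_j\le-2\gamma$. Both cases are contradictory.

\emph{Step 2: counting.} Since $\cK'$ generates a semigroup, $\lambda-\cK'$ is
invertible for large $\lambda$. By Step 1 its inverse $G(\lambda)$ continues to the
half-plane $\re\lambda\ge-\gamma$, with norm at most $1/c$. Now
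\[
\lambda-\cK=G^{-1}\Big(1-\kappa G\sum_je_j\ell_j\Big).
\]
By the Weinstein--Aronszajn formula \cite{Kato}, the eigenvalues of $\cK$ are the zeros
of $\det[\delta_{ij}-\kappa\ell_i(Ge_j)]$, with the same multiplicities.
Equation~\eqref{eq:blow} gives $(\cK+imv_j)e_j=O(\sqrt\ep)$, whence
\[
Ge_j=\frac{e_j+O(\sqrt\ep)}{\lambda+imv_j+\kappa},\qquad
\det[\cdots]=\prod_j\frac{\lambda+imv_j}{\lambda+imv_j+\kappa}+O(\sqrt\ep).
\]
Rouch\'e's theorem gives the count in (i). For $r=1$ the eigenfunction is
proportional to $Ge_1$, which gives (iii).

The resolvent is uniformly bounded outside small fixed disks around the points
$-imv_j$. Contour integration bounds $\Pi$, and the maximum principle bounds the
reduced resolvent. The last claim in (ii) is the quantitative Gearhart--Pr\"uss
theorem \cite{HS10}. It states that a Hilbert-space semigroup bounded by $e^{C_1t}$,
whose resolvent is bounded by $C_2$ on $\re\lambda\ge-\gamma$, is bounded by
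$C(C_1,C_2,\gamma)e^{-\gamma t}$.

\emph{Step 3: regularity.} At fixed $\ep$ the weight grows polynomially, so
$\cH_k\subset\cH_\Phi$ for large $k$. Lemma~\ref{lem:mom} and Step 1 give
\[
\|W\|_k\le C_\ep\big(\|(\lambda-\cK')W\|_k+\|W\|_\Phi\big)
\le C_\ep'\|(\lambda-\cK')W\|_k
\]
on the half-plane. Hence $G$ preserves these spaces $\cH_k$, and so $\cS$. If
$(\lambda-\cK)u=u'\in\cS$, then $u=G[u'+\kappa\sum_je_j\ell_j(u)]\in\cS$. Induction
along Jordan chains completes the proof of (i).
\end{proof}

\section{Results}
\label{sec:res}

\subsection{Regime of parameters}

Theorem~\ref{th:dyn} assumes a stable circle, and Theorem~\ref{th:gap} assumes two
stable orbits. We first show that both hypotheses can be met.

A uniform state has a scaled intensity $\varrho=2\tilde g|z_0|^2/\kappa$ that solves
$\varrho[1+(\varrho-\zeta)^2]=2\tilde g\tilde F^2/\kappa$, with
$\zeta=-2\sigma_0/\kappa$. The symmetric part of its linearization is at most
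$\kappa(\varrho-1)/2$, so it is stable if $\varrho<1$. Such a root exists whenever
\begin{equation}
2\tilde g\tilde F^2/\kappa<1+(\zeta-1)^2 .
\label{eq:bist}
\end{equation}
Reference~\cite{Seibold} uses $\sigma_0=-1.024\kappa$,
$\tilde g=3.05\times10^{-9}\kappa$, and $\tilde F=1.8\times10^4$. The two sides of
Eq.~\eqref{eq:bist} are then $1.98$ and $2.10$, so a stable uniform state exists. The
stability of the soliton at these particular values rests on the long-time GP
integration reported there.

In another regime, stability is a theorem. For $D_2>0$, Bengel and de Rijk \cite{BdR}
construct even periodic pulses $\psi$ of the Lugiato--Lefever equation, which is the
GP equation with $L=\infty$ in the frame moving at velocity $D_1$. On functions of the
same period, the linearization about $\psi$ has zero as an algebraically simple
eigenvalue, and its other eigenvalues have negative real part. Their detuning is
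fixed, while damping and forcing are proportional to a small parameter.
Equation~\eqref{eq:bist} then holds, as its left side grows like $\zeta$ and its right
side like $\zeta^2$.

These pulses give stable circles for all large $L$. Indeed, the kernel of the
linearization is spanned by the odd function $\psi'$, so the linearization is
invertible on even functions. The Galerkin equations therefore have even solutions
converging to $\psi$ in $H^2$. Their linearizations, extended diagonally to the omitted
modes, converge in the norm-resolvent sense, because the dispersive part has compact
resolvent. It remains to exclude unstable eigenvalues at high frequency. With
$\lambda'=\lambda+\kappa/2$, the eigenvalue problem has the form
\[
\lambda'u=iSu+iKw,\qquad\lambda'w=-i\bar Sw-i\bar Ku ,
\]
where $S$ is Hermitian, and $S\le C$ and $\|K\|\le C$ uniformly in $L$. For large
positive $\im\lambda$, the first equation gives $\|u\|\le C\|w\|/\im\lambda$. Since
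$|\re\lambda'|(\|u\|^2+\|w\|^2)\le C\|u\|\|w\|$, we get
$\re\lambda'=O(1/\im\lambda)$. Negative $\im\lambda$ follows by conjugation. The
eigenvalues with $\re\lambda\ge-\kappa/4$ thus stay in a compact set and converge with
their multiplicities. The one tending to zero is exactly zero, by rotation symmetry.

\subsection{Dynamics of the soliton}

Let $\cO$ be a stable circle. Define the adjoint zero mode $\xi$ and the diffusion
constant $D$ by
\begin{equation}
J^{\mathsf T}\xi=0,\qquad\xi\cdot T\phi=1,\qquad
D=\frac\kappa8|\xi|^2\ \ge\ \frac{\kappa}{8\sum_ll^2|\phi_l|^2}>0 .
\label{eq:D}
\end{equation}
The lower bound is the Cauchy--Schwarz inequality. As in Ref.~\cite{Seibold}, we let
$\hat\rho(t)$ start from the coherent state with amplitudes $\phi_l/\sqrt\ep$.

\begin{theorem}\label{th:dyn}
Let $\cO$ be a stable circle that allows $m$. For small $\ep$ there are a number
$\lambda_m$ and an operator $\hat\rho_m\in\cS$ with the following properties.
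\begin{enumerate}
\item[(a)] For every $k$,
\begin{equation}
\big\|\mathcal P_m\hat\rho(t)-e^{\lambda_mt}\hat\rho_m\big\|_k
\le\ep^{-C}e^{-\gamma t}+e^{-c/\ep}.
\label{eq:main}
\end{equation}
This holds for all $t\ge0$ if $m\neq0$, and for $t\le e^{c/\ep}$ if $m=0$. Moreover,
$\|(\cL-\lambda_m)\hat\rho_m\|_k\le e^{-c/\ep}$.
\item[(b)] We have $|\lambda_0|\le e^{-c/\ep}$. For $m\ne0$, $\lambda_m$ has an
asymptotic expansion to all orders in $\ep$, given by Eq.~\eqref{eq:rec} below. It
begins with
\begin{equation}
\lambda_m=-im(v+\ep v_1)-\ep Dm^2+O(\ep^2),
\label{eq:lam}
\end{equation}
where $v_1$ is real and independent of $m$. If $\sigma_l+D_1l$ and $\phi_l$ are even
in $l$, then $\im\lambda_m=-mD_1$ exactly.
\item[(c)] If $P$ is a polynomial in $z,\bar z$ in sector $-m$, then
$\int P\hat\rho_m=P(\phi)+O(\sqrt\ep)$.
\item[(d)] For every $r_0>0$ there is $c>0$ such that, at any time $t\le e^{c/\ep}$,
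heterodyne detection of the cavity modes finds $z$ within distance $r_0$ of $\cO$ with
probability at least $1-e^{-c/\ep}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the local problem.} This step applies to any stable orbit, including a
point. Take $\cZ=\cO$. Choose a positive definite quadratic form $q_0(y)$, invariant
under the rotations that fix $\phi$, with $Ay\cdot\nabla q_0\le-|y|^2$. Set $\Psi=q_0$
in a thin tube around $\cO$. Extend it as an invariant function that is positive
outside the tube and equals $\log|z|$ at infinity. Let $\Upsilon$ vanish in a thinner
tube and equal a large constant outside the first one. By Eqs.~\eqref{eq:ball} and
\eqref{eq:tube}, this pair is admissible.

Proposition~\ref{prop} provides a simple eigenvalue $\lambda_m$ of $\cK$, with
eigenfunction $W_m=\ep^{-d/4}e^{-\Phi/\ep}[e_1+O(\sqrt\ep)]$. Equation~\eqref{eq:mom}
gives $\|W_m\|_k\le\ep^{-C}$.

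We use two consequences of the shape of $\Phi$. First, the Cauchy--Schwarz inequality
gives, for each $K\ge0$,
\begin{equation}
\int\dist(z,\cO)^K|W|\le C\ep^{K/2+d/4}\|W\|_\Phi .
\label{eq:F1}
\end{equation}
Second, let $\chi_1$ be smooth, zero near $\cO$, and constant at infinity. Then
$\|\chi_1W\|_0\le e^{-c/\ep}\|W\|_\Phi$, and interpolation gives
\begin{equation}
\|\chi_1W\|_k\le e^{-c/\ep}\|W\|_\Phi^{1/2}\|W\|_{2k}^{1/2}.
\label{eq:F2}
\end{equation}
With $\chi_1=\Upsilon$ we obtain
\begin{equation}
\|(\cL-\lambda_m)W_m\|_k\le e^{-c/\ep}.
\label{eq:quasi}
\end{equation}
The form of $W_m$ shows that $\int\chi e^{-im\theta}W_m$ tends to a positive constant.
For $m=0$, so does $\int W_0$. Taking the trace in Eq.~\eqref{eq:quasi} then gives
$|\lambda_0|\le e^{-c/\ep}$.

\emph{Step 2: the expansion.} The transpose of $\cL$ is
$V\cdot\nabla+\ep\mathcal G-\ep^2\cB$, with $\mathcal G=V_1\cdot\nabla+\nu\Delta$. We
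seek a formal eigenfunction $e^{-im\theta}\sum_{j\ge0}\ep^jh_j(y)$ with eigenvalue
$-imv+\sum_{j\ge1}\ep^j\mu_j$, where the $h_j$ are power series in $y$. We let all
operators act on $h$ through $e^{-im\theta}h$.

In this sense $V\cdot\nabla+imv$ acts as $\mathcal A=X\cdot\nabla_y-im\omega$. Its
image contains no constant term. It is triangular in the degree, with diagonal blocks
$Ay\cdot\nabla_y$, so it is bijective on series without constant term. In the same way
there is a unique series $\varphi(y)$ with $\varphi(0)=0$ and
$X\cdot\nabla_y\varphi=-\omega$. Then $h_0=e^{-im\varphi}$ solves $\mathcal Ah_0=0$.
With $h_{-1}=0$ and $h_j(0)=0$ for $j\ge1$, the higher orders are uniquely determined by
\begin{equation}
\mu_j=(\mathcal Gh_{j-1}-\cB h_{j-2})(0),\qquad
\mathcal Ah_j=\sum_{i=1}^j\mu_ih_{j-i}-\mathcal Gh_{j-1}+\cB h_{j-2}.
\label{eq:rec}
\end{equation}
By uniqueness, the $h_j$ are invariant under the rotations that fix $\phi$.

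The phase $\vartheta=\theta+\varphi(y)$ obeys $Tz\cdot\nabla\vartheta=1$ and
$(V-vTz)\cdot\nabla\vartheta=0$. Differentiating the second relation at $\phi$ shows
that $\nabla\vartheta(\phi)=\xi$. Hence
\[
\mu_1=(\mathcal Ge^{-im\vartheta})(\phi)=-imv_1-Dm^2,\qquad
v_1=(\mathcal G\vartheta)(\phi).
\]

Now keep the orders $j<K$, truncate each $h_j$ at degree $2K+3$, and multiply by
$\chi$. This gives a smooth compactly supported function $f$ and a number $\mu$ with
$|(\cK^{\mathsf T}-\mu)f|\le C[\ep^K+\dist(z,\cO)^{2K}]$. By Eq.~\eqref{eq:F1},
\begin{equation}
\Big|\int f\,(\cK-\mu)W\Big|\le C\ep^{K+d/4}\|W\|_\Phi .
\label{eq:pair}
\end{equation}
Take $W=W_m$. Since $\int fW_m$ tends to a positive constant, we get
$\lambda_m=\mu+O(\ep^K)$ for every $K$.

In the even case, let $\mathsf S$ be the reflection $z_l\mapsto z_{-l}$. It commutes
with $V-D_1T$ and reverses $T\phi$, so $v=D_1$. Choose $\Psi$ and $\Upsilon$ invariant
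under $\mathsf S$. The antilinear map $W(z)\mapsto\overline{W(\mathsf Sz)}$ preserves
sector $m$ and commutes there with $\cK+imD_1$. That operator has a single eigenvalue
in $\re\lambda\ge-\gamma$, which must therefore be real. This proves (b).

\emph{Step 3: the evolution.} The initial Wigner function is
$W_{\rm in}=(2/\pi\ep)^Me^{-2|z-\phi|^2/\ep}$. For small $\beta$, its norms
$\|\cdot\|_\Phi$ and $\|\cdot\|_k$ are at most $\ep^{-C}$. Put
$\hat\rho_m=\Pi\mathcal P_mW_{\rm in}$, a multiple of $W_m$, and
$W(t)=e^{t\cK}\mathcal P_mW_{\rm in}$. By Proposition~\ref{prop}(ii) and
Eq.~\eqref{eq:gron},
\begin{equation}
\|W(t)-e^{\lambda_mt}\hat\rho_m\|_\Phi+\|W(t)-e^{\lambda_mt}\hat\rho_m\|_k
\le\ep^{-C}e^{-\gamma t}.
\label{eq:abs}
\end{equation}
The physical evolution is recovered from Duhamel's formula,
\begin{equation}
\mathcal P_m\hat\rho(t)-W(t)=\frac1\ep\int_0^te^{(t-t')\cL}\,\Upsilon W(t')\,dt' .
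\label{eq:duh}
\end{equation}
By Lemma~\ref{lem:mom} and Eqs.~\eqref{eq:F2} and \eqref{eq:abs}, the norm
$\|\cdot\|_k$ of the right side is at most
$e^{-c/\ep}\int_0^t(e^{t'\re\lambda_m}+e^{-\gamma t'})\,dt'$. For $m\ne0$ the integral
is $O(1/\ep)$, by Eq.~\eqref{eq:lam}. For $m=0$ it is $O(1+t)$ as long as
$t|\lambda_0|\le1$. After decreasing $c$, this and Eq.~\eqref{eq:quasi} prove (a).

\emph{Step 4: observables.} By Proposition~\ref{prop}(ii), we can write
$\mathcal P_mW_{\rm in}-\hat\rho_m=(\cK-\lambda_m)W'$ with $\|W'\|_\Phi\le\ep^{-C}$.
Equation~\eqref{eq:pair} with large $K$ gives
$\int f\hat\rho_m=\int fW_{\rm in}+O(\ep)=1+O(\ep)$. Thus $\hat\rho_m$ is a bounded
multiple of $W_m$. The function $P-P(\phi)f$ vanishes on $\cO$ and grows polynomially,
so Eq.~\eqref{eq:F1} proves (c).

The probability of failure in (d) is the expectation value of a rotation-invariant
operator between $0$ and $1$. Its Weyl symbol $\chi_2$ is the indicator of
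$\{\dist(z,\cO)>r_0\}$ convolved with the vacuum Gaussian. The symbol is at most $1$,
and is exponentially small within $r_0/2$ of $\cO$. Hence
$\|\chi_2e^{-\Phi/\ep}\|_{L^2}\le e^{-c/\ep}$. For $m=0$ and $t\le e^{c/\ep}$, we have
$\|W(t)\|_\Phi\le\ep^{-C}$, so $\int\chi_2W(t)$ is exponentially small. The
correction \eqref{eq:duh} is exponentially small in trace norm. This proves (d).
\end{proof}

We can now give the mean photon density $n(\theta,t)$ simulated in
Ref.~\cite{Seibold}. For a single pulse, apply the theorem to $P=\bar z_jz_l$ and use
$\ep^2te^{-\ep Dt/2}\le C\ep$. For $C\log\tilde N\le t\le e^{c\tilde N}$ we find
\begin{equation}
\frac{n(\theta,t)}{\tilde N}=\frac1{2\pi}\sum_{j,l}\bar\phi_j\phi_l\,
e^{i(l-j)[\theta-(v+v_1/\tilde N)t]}\,e^{-D(l-j)^2t/\tilde N}+O(\tilde N^{-1/2}).
\label{eq:heat}
\end{equation}
This is the classical profile evolved by the heat equation on the ring. The profile
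becomes flat on a time scale proportional to $\tilde N$, through a sum of exponentials
rather than a single one. By part (d), the pulse is then still present with
overwhelming probability, at an unknown position. Similarly, the comb amplitude
$\langle\hat a_l\rangle$ evolves as $e^{\lambda_lt}$, so its decay rate grows as $l^2$.

Omitting $\cB$ in Eq.~\eqref{eq:rec} gives the weak-noise expansion of the TWA. It
yields the correct $D$ and $v_1$. Its first error is the missing term
$-\ep^2(\cB e^{-im\vartheta})(\phi)$ in $\lambda_m$.

\subsection{The Liouvillian gap}

A long-lived state does not by itself imply a small eigenvalue, because $\cL$ is not
normal. We supply the missing step by the method that Tang and Zworski \cite{TZ}
developed for scattering resonances. No assumption is made on the classical flow away
from the two orbits.

\begin{theorem}\label{th:gap}
Suppose that the GP equation has two distinct stable rigid orbits, for instance a DKS
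and a uniform state. For small $\ep$, $\cL$ has a traceless eigenoperator in sector $0$
whose eigenvalue satisfies $|\lambda|\le e^{-c/\ep}$. In particular,
$\Lambda\le e^{-c\tilde N}$.
\end{theorem}

\begin{proof}
Fix $k$, and let $\mathcal X$ be the traceless part of sector $0$ in $\cH_k$. It is a
closed invariant subspace. Take the functions $W_0$ of the two orbits from Step~1
above, normalize them to unit trace, and let $W$ be their difference. They are
localized on disjoint sets, so $\|W\|_k\ge\ep^C$. By Eq.~\eqref{eq:quasi}, there is
$c_0>0$ such that
\begin{equation}
\|\cL W\|_k\le e^{-c_0/\ep}\|W\|_k,\qquad 0\ne W\in\mathcal X .
\label{eq:small}
\end{equation}

Below, $Q$ and $Q'$ denote sufficiently large powers of $1/\ep$, and
$R(\lambda)=(\lambda-\cL)^{-1}$ on $\mathcal X$. Lemma~\ref{lem:mom} gives
\begin{equation}
\|R(\lambda)\|\le Q/\re\lambda\qquad(\re\lambda>0).
\label{eq:right}
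\end{equation}
Let $E$ be $\ep^{-C}$ times the projection on $\mathcal N\le\ep^{-C}$, compressed to
$\mathcal X$. For large $C$, Eq.~\eqref{eq:mom} shows that the numerical range of
$\cL-E$ lies in $\re\lambda\le-\kappa$. Thus $G=(\lambda-\cL+E)^{-1}$ is holomorphic
and bounded by $2/\kappa$ for $\re\lambda\ge-\kappa/2$. In that half-plane, the
eigenvalues of $\cL$ on $\mathcal X$ are the zeros of
$\mathcal D(\lambda)=\det(1-GE)$.

The rank and norm of $E$ are polynomial in $1/\ep$. We have $R=(1-GE)^{-1}G$ and
$1/\mathcal D=\det(1+RE)$. Bounding determinants and inverses by products of singular
values, we obtain
\begin{equation}
|\mathcal D|\le e^Q,\qquad\|R\|\le e^Q/|\mathcal D|,\qquad
|\mathcal D(\kappa/20)|\ge e^{-Q}.
\end{equation}

Suppose that $\mathcal D$ has no zero in $|\lambda|\le\eta=e^{-c_0/2\ep}$. By Jensen's
formula it has at most $CQ$ zeros in the disk $|\lambda-\kappa/20|\le\kappa/4$. Divide
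$\mathcal D$ by their Blaschke product for this disk. By Harnack's inequality, the
quotient has modulus at least $e^{-CQ}$ in the concentric disk of half the radius. For
$|\lambda|\le\eta/2$, each Blaschke factor has modulus at least $c\eta$. Therefore
$\log\|R(\lambda)\|\le Q'$ for $|\lambda|\le\eta/2$.

Put $b=\eta/(8Q')$, and consider the half-disk $|\lambda-b|<\eta/4$, $\re\lambda<b$.
Seen from $\lambda=0$, its arc has harmonic measure
$\frac4\pi\arctan(4b/\eta)\le1/Q'$. On its diameter, Eq.~\eqref{eq:right} gives
$\|R\|\le Q/b$. Since $\log\|R\|$ is subharmonic,
\[
\|R(0)\|\le e\,Q/b\le\ep^{-C}e^{c_0/2\ep},
\]
which contradicts Eq.~\eqref{eq:small}.

Hence there is an eigenvector $W'\in\mathcal X$ with $|\lambda|\le\eta$. To see that it
lies in $\cS$, take any $k'>k$. Choose an uncompressed $E$ large enough that
$\lambda-\cL+E$ is invertible on both $\cH_k$ and $\cH_{k'}$. Then
$(\lambda-\cL+E)W'=EW'\in\cS$ implies $W'\in\cH_{k'}$.
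\end{proof}

By Eq.~\eqref{eq:bist}, the theorem applies to the parameters of Ref.~\cite{Seibold},
given the linear stability of the soliton found there. For large $\tilde N$, the gap at
those parameters is smaller than every inverse power of $\tilde N$.

\subsection{DKS as a dissipative time crystal}

Theorem~\ref{th:dyn} establishes oscillations whose duration diverges with $\tilde N$.
To list the exact eigenvalues of $\cL$, we need information on the whole classical
phase space. We assume:
\begin{quote}
(G) The chain-recurrent set of the GP flow is a finite union of hyperbolic rigid
orbits.
\end{quote}
This permits any finite number of stable and unstable solitons and uniform states. It
excludes breathers and chaos.

\begin{theorem}\label{th:spec}
Assume {\rm(G)} and fix $m$. Let $\cO_1,\dots,\cO_r$ be the stable orbits that allow
$m$. For small $\ep$, $\cL$ has exactly $r$ eigenvalues with $\re\lambda\ge-\gamma$ in
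sector $m$, counted with algebraic multiplicity. They equal
$\lambda_m^{(j)}+O(e^{-c/\ep})$, where $\lambda_m^{(j)}$ is the exponent constructed in
Theorem~\ref{th:dyn} for $\cO_j$. For $m\ne0$ and $r\ge1$, the gap of the sector is
therefore
\begin{equation}
\Lambda_m=\frac{m^2}{\tilde N}\min_jD^{(j)}+O(\tilde N^{-2}),
\end{equation}
where $D^{(j)}$ is the constant \eqref{eq:D} of $\cO_j$.
\end{theorem}

\begin{proof}
Let $\cZ$ be the chain-recurrent set, which lies in $|z|\le\tilde F$. The smooth version
of Conley's theorem \cite{FP,HafsteinSuhr} provides a smooth function $\Psi_0$ with
$V\cdot\nabla\Psi_0<0$ outside $\cZ$. We average it over rotations. Near each orbit,
$V\cdot\nabla\Psi_0=Ay\cdot\nabla_y\Psi_0(\phi)+O(|y|^2)$ is nonpositive. As $A$ is
invertible, $\nabla\Psi_0$ vanishes on $\cZ$.

By hyperbolicity, each orbit has an invariant quadratic form $q_0$, possibly indefinite,
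with $Ay\cdot\nabla q_0\le-|y|^2$. Add small multiples of the functions $\chi q_0$ to
$\Psi_0$. This yields Eq.~\eqref{eq:adm} with $\Upsilon=0$ on $|z|\le3\tilde F$. Cut the
result off between $|z|=2\tilde F$ and $3\tilde F$. Then add a large multiple of a
nondecreasing radial function that is constant for $|z|\le3\tilde F/2$ and equals
$\log|z|$ for $|z|\ge2\tilde F$. By Eq.~\eqref{eq:ball}, after adding a constant we
obtain an admissible $\Psi$ with $\Upsilon=0$. Proposition~\ref{prop} now applies to
$\cK=\cL$ and gives the number of eigenvalues.

To locate them, take the local eigenfunctions $W_m^{(j)}$ of Step~1 in the proof of
Theorem~\ref{th:dyn}. Multiply them by cutoffs $\chi$ with disjoint supports. By
Eq.~\eqref{eq:F2}, the functions $(\cL-\lambda_m^{(j)})\chi W_m^{(j)}$ are
$O(e^{-c/\ep})$ in $L^2$, with $c$ independent of the global weight. Choose the global
$\beta$ so small that $\Phi$ varies by less than $c/2$ on each support. After
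normalization, we have $r$ orthonormal vectors $W^{(j)}\in\cH_\Phi$ with exponentially
small $\|(\cL-\lambda_m^{(j)})W^{(j)}\|_\Phi$.

The bound on the reduced resolvent shows that $(1-\Pi)W^{(j)}$ is exponentially small.
The vectors $\Pi W^{(j)}$ thus form an almost orthonormal basis of the range of $\Pi$. In
this basis $\cL$ is the diagonal matrix of the $\lambda_m^{(j)}$, up to
$O(e^{-c/\ep})$. Gershgorin's theorem concludes the proof.
\end{proof}

Under (G), each stable soliton thus contributes one parabola of eigenvalues, with
harmonic imaginary parts and real parts that vanish as $1/\tilde N$. Unstable orbits
contribute no slow eigenvalue.

We have not verified (G) for the 101-mode parameters of Ref.~\cite{Seibold}. It does
hold for a three-line comb just above threshold. Take $L=1$, $\kappa=2$, $\tilde g=1$,
$\sigma_0=-1$, and $\sigma_{\pm1}=-2$ in the rotating frame, and let
$I=|z_1|^2+|z_{-1}|^2$. The global attractor lies in $|z|\le\tilde F$, so on it
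\begin{equation}
\dot I\le2(|z_0|^2-1)I\le2(\tilde F^2-1-I)I .
\label{eq:I}
\end{equation}
At $\tilde F=1$ this forces $I=0$. The remaining planar flow has negative divergence and
a unique equilibrium, which is stable, so the attractor is that point. The sidebands
have the eigenvalues $-1\pm[\varrho^2-4(\varrho-1)^2]^{1/2}$, and the upper one crosses
zero transversally at $\tilde F=\varrho=1$. For $\tilde F$ near $1$, upper semicontinuity
places the attractor in the two-dimensional center manifold. Rotation and reflection
symmetry reduce the flow there to $\dot x=x(\tilde F^2-1-b|x|^2+\dots)$, with
$x\in\mathbb C$ and a real bracket. By Eq.~\eqref{eq:I}, the bifurcating equilibria obey
$I\le\tilde F^2-1$, which requires $b>0$. For $\tilde F$ slightly above $1$, the
chain-recurrent set is therefore one hyperbolic unstable point and one stable circle.

\section{Conclusions}
\label{sec:concl}

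We have derived the long-time quantum dynamics of a DKS from the full multimode Lindblad
equation. Linear stability of the classical soliton suffices to show that each angular
harmonic follows a single exponential, with exponential accuracy and with an exponent
known to all orders. The algebraic decay seen in truncated Wigner simulations is the
diffusion of the soliton position, at the rates $Dm^2/\tilde N$. The lifetime of the
soliton is at least exponential in $\tilde N$, and in the bistable regime the Liouvillian
gap is exponentially small. Under condition (G), we have also determined the complete
slow spectrum of each sector, which has the form expected of a dissipative time crystal.

Three limitations remain. The results are asymptotic in $\tilde N$ at a fixed number of
modes, and our constants are not uniform in that number. The exponents $c$ are not
optimal, so we do not obtain the activation barrier for the loss of the soliton. Finally,
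without (G) the numbers $\lambda_m$ with $m\neq0$ are proved to govern the dynamics and to
solve the eigenvalue equation up to an exponentially small residual, but not to lie near
exact eigenvalues.

\end{document}
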